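# Sharp extinction rates for lonely and self-catalytic branching random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles perform independent random walks on $\mathbb Z^d$, and a site with $k$ particles undergoes critical binary branching at rate $b(k)$. Birkner and Sun proved local extinction when the symmetrized walk is recurrent and $b(1)>0$. We prove it for every $b\not\equiv0$, with a universal rate whose constant is optimal. For finitely supported $b$ we find the exact asymptotics. For simple random walk and initial density $\theta$, a site is occupied with probability asymptotic to $2\theta/\log t$ if $d=1$, and to $2\theta/(3\log\log t)$ if $d=2$.

## 1. Introduction

Let $p$ be an irreducible probability kernel on $\mathbb Z^d$, and let $p_t$ be the law at time $t$ of the rate-one walk. Put
$$G(t)=\int_0^t\sum_x p_s(x)^2\,ds .$$
Throughout we assume $G(t)\to\infty$, which is recurrence of the symmetrized walk. Let $b:\mathbb N_0\to[0,\infty)$ satisfy $b(0)=0$ and $b\not\equiv0$. The process $\eta(t)$ has generator
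$$\sum_{x,y}\eta_x\,p(y-x)\big[F(\eta-\delta_x+\delta_y)-F(\eta)\big]+\tfrac12\sum_x b(\eta_x)\Delta_xF(\eta),$$
where $\Delta_xF(\eta)=F(\eta+\delta_x)+F(\eta-\delta_x)-2F(\eta)$. The *lonely* model is $b=\gamma1_{\{1\}}$.

**Previous results.** For linear $b$, local extinction is classical [K]. For nonlinear $b$, the best result we know is that of Birkner and Sun [BS19]: if $b(1)>0$ and $\sup_yE\eta_y(0)<\infty$, then $P(\eta_x(t)>0)\to0$. Their proof gives no rate. They leave three problems open.

1. Prove extinction for $b=\gamma1_{\{j\}}$ with $j\ge2$.
2. Prove that, for the lonely model in $d=1$ with finite variance, the number of particles at the origin under the Palm (size-biased) law grows like $\log t$. They studied a caricature of this problem in [BS17].
3. Decide whether equilibria of infinite intensity exist. For independent branching they do not [BCG].

**New results.**

**Theorem 1.** For every $b\not\equiv0$, if $\sup_yE\eta_y(0)\le\theta<\infty$, then
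$$\limsup_{t\to\infty}\ \log G(t)\,\sup_xP(\eta_x(t)>0)\le\theta .$$

**Theorem 2.** Let $b$ have finite support. Let the variables $\eta_y(0)$ be uniformly integrable, with common mean $\theta>0$. Consider the following two cases.

- **(a)** $\liminf_{t\to\infty}\log G(t)/\log t>0$. Put $H(t)=\log G(t)$.
- **(b)** $d=2$, and $p$ has finite range and mean zero. Put $H(t)=\frac32\log\log t$.

In both cases, uniformly in $x$,
$$H(t)\,P(\eta_x(t)>0)\to\theta,\qquad E\big|\eta_x(t)-H(t)1_{\{\eta_x(t)>0\}}\big|\to0 .$$
Consequently $\eta_x(t)/H(t)\to1$ in probability, both given $\eta_x(t)>0$ and under the Palm law.

**Theorem 3.** If $b$ is bounded, the only translation-invariant stationary law on $\mathbb N_0^{\mathbb Z^d}$ is the empty one. No moment assumption is needed.

Theorem 1 solves the first problem, and Theorem 2(a) shows that its constant cannot be improved in general. In $d=1$ with finite variance, $G(t)\asymp\sqrt t$. So Theorem 2(a) solves the second problem, with the sharp value $\frac12\log t$. Theorem 3 solves the third problem for bounded $b$ and translation-invariant laws; we do not treat other laws.

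In $d=2$, $\log G(t)\sim\log\log t$, which is also the Poisson-ansatz prediction for the caricature in [BS17]. The factor $3/2$ is therefore a separate effect, explained in Section 5.

Sections 3, 4 and 6 are independent of Section 5.

## 2. Tools

Write $\eta p_t(x)=\sum_y\eta_yp_t(x-y)$ and $\langle\eta,k\rangle=\sum_y\eta_yk(y)$. Let $\mathrm{Poi}(\rho)$ be the product Poisson law. We use the standard bound $\sup_xp_t(x)\le Ct^{-1/2}$.

Construct the process from Poisson clocks. For each $k\ge1$, a jump clock $(x,k,y)$ of rate $p(y-x)$ acts if $\eta_x\ge k$. Birth and death clocks $(x,k)$ of rate $b(k)/2$ act if $\eta_x=k$. Finite systems do not explode, since their total mass is a time-changed simple random walk absorbed at $0$.

This construction preserves order. As in [B, BS19], infinite systems are increasing limits of finite ones. For bounded $b$,
$$E_\eta\eta_x(t)=\eta p_t(x),\qquad E|\eta_x(t)-\eta'_x(t)|\le|\eta-\eta'|p_t(x).\tag{2.1}$$
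The second bound follows by comparing both systems with the one started from $\eta\wedge\eta'$. The identities below are generator computations for finite systems. We pass to infinite systems by monotone or dominated convergence.

### Comparison

A *modified system* $\tilde\eta$ has the same motion and a predictable branching rate $c_y(s)$, vanishing on empty sites. Let $b$ be bounded (here $b=0$ is allowed), let $\phi$ be bounded, and put $U_v(\eta)=E_\eta\phi(\eta_x(v))$. Dynkin's formula gives
$$E\phi(\tilde\eta_x(t))-EU_t(\tilde\eta(0))=\tfrac12E\int_0^t\sum_y\big[c_y(s)-b(\tilde\eta_y(s))\big]\Delta_yU_{t-s}(\tilde\eta(s))\,ds.\tag{2.2}$$
By (2.1), $|\Delta_yU_v|\le2\,\mathrm{Lip}(\phi)\,p_v(x-y)$.

The next lemma is a form of the comparison principle of [CFG] and [B].

**Lemma 4.** Let $\phi$ be bounded, nondecreasing and concave, and let $b$ be bounded. Then $E\phi(\eta_x(t))$ does not increase if $b$ is replaced by a larger function. It does not decrease if branching is switched off during deterministic time intervals. Under $\mathrm{Poi}(\rho)$ it is nonincreasing in $t$.

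*Proof.* Put $D_yF=F(\cdot+\delta_y)-F$. Let $\mathcal C$ be the class of bounded $F$ with $D_yF\ge0$ and $D_yD_zF\le0$ for all $y,z$. We claim that $U_v\in\mathcal C$.

Free motion preserves $\mathcal C$, since added particles move independently. Branching at a given site amounts to applying, at rate $2\|b\|_\infty$, the kernel
$$Kf(k)=f(k)+a_k\Delta f(k),\qquad a_k=b(k)/(4\|b\|_\infty),$$
to that coordinate. We have
$$DKf(k)=(1-a_k-a_{k+1})Df(k)+a_{k+1}Df(k+1)+a_kDf(k-1),$$
$$\Delta Kf(k)=(1-2a_k)\Delta f(k)+a_{k+1}\Delta f(k+1)+a_{k-1}\Delta f(k-1).$$
So $K$ preserves positivity, monotonicity and concavity. It commutes with differences at other sites, and hence preserves $\mathcal C$. This proves the claim when branching is restricted to a finite set of sites. Let that set increase to $\mathbb Z^d$.

The first two assertions now follow from (2.2), with localization if the larger rate is unbounded. For the third, switch off branching on an initial interval; free motion preserves $\mathrm{Poi}(\rho)$. ∎

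The next argument is of the "correlation gap" type used for submodular functions [CCPV].

**Lemma 5.** If $b$ is bounded and $\sup_yE\eta_y(0)\le\theta$, then for every $\rho>0$,
$$P(\eta_x(t)>0)\le(1+\theta/\rho)\,P_{\mathrm{Poi}(\rho)}(\eta_0(t)>0).$$

*Proof.* The function $U(\eta)=P_\eta(\eta_x(t)>0)$ lies in $\mathcal C$, and $U(0)=0$. Restrict $\eta$ and an independent $\Pi\sim\mathrm{Poi}(\rho)$ to a finite box, and sum over $y$ in that box. Then
$$U(\eta)\le U(\Pi+\eta)\le U(\Pi)+\sum_y\eta_yD_yU(\Pi),$$
$$\rho\sum_yE\,D_yU(\Pi)=E\sum_y\Pi_y\,[U(\Pi)-U(\Pi-\delta_y)]\le EU(\Pi).$$
The last inequality follows by adding the particles of $\Pi$ one at a time. Take expectations and enlarge the box. ∎

### An exponential martingale

Consider a modified system with bounded rates. Let $h_s(y)>0$ solve the backward equation $\partial_sh_s(y)+\sum_zp(z)[h_s(y+z)-h_s(y)]=0$. Put
$$Z_s=\prod_yh_s(y)^{\tilde\eta_y(s)},\qquad V_s=\frac12\sum_yc_y(s)\frac{(1-h_s(y))^2}{h_s(y)} .$$
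The motion term cancels the time derivative. Therefore
$$Z_s-\int_0^sZ_vV_v\,dv\quad\text{and}\quad Z_s\,e^{-\int_0^sV_v\,dv}\quad\text{are local martingales.}\tag{2.3}$$
The second is a supermartingale, and is a martingale if $h\le1$.

Usually we take $h_s(y)=1+\lambda p_{t-s}(x-y)$ with $\lambda>-1$. Then $\int_0^tV$ lies between $\frac12\lambda^2I_{x,t}$ and $\frac12\lambda^2I_{x,t}/(1+\lambda)$, where
$$I_{x,t}=\int_0^t\sum_yp_{t-s}(x-y)^2c_y(s)\,ds .$$
This is the branching part of the predictable quadratic variation of the martingale $s\mapsto\tilde\eta(s)p_{t-s}(x)$.

### A bound for Bernoulli sums

Let $Y$ be a sum of independent Bernoulli variables with parameters $a_i\le\pi\le\frac12$ and with mean $M$. If $2j\pi\le M\le1/\pi$, then
$$P(Y=j)\ge\frac{(M-j\pi)^j}{j!}\prod_i(1-a_i)\ge c_jM^je^{-M}.\tag{2.4}$$

## 3. Proof of Theorem 1

By Lemma 4 we may take $b=\gamma1_{\{j\}}$. By Lemma 5 with $\rho\downarrow0$, it suffices to treat Poisson initial laws.

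Fix $\varepsilon\in(0,1)$ and a large $T$. Put
$$L=\log G(T),\qquad\lambda=L^{-3},\qquad r=L^6 .$$
Let $\xi$ start from $\mathrm{Poi}(\theta)$ and alternate between periods of length $r$ without branching and *windows* of length $\lambda$ with branching. Let $W$ be the part of $[0,T]$ covered by windows. Since $T\ge e^L$, we have $|W|\ge T\lambda/(2r)$.

**Step 1: branching is rare at some time.** Apply (2.3) with $h_s(y)=1-\lambda p_{t-s}(-y)$. Using $1-a\ge e^{-2a}$ for $a\le\frac12$ and translation invariance,
$$1\ge\frac{\gamma\lambda^2}2\int_{W\cap[0,t]}\sum_xp_{t-s}(x)^2\,E\Big[1_{\{\xi_0(s)=j\}}e^{-2\lambda\,\xi(s)p_{t-s}(x)}\Big]ds .$$
Integrate over $t\le2T$ and keep only $v=t-s\le T$. Apply Jensen's inequality to the probability measure $p_v(x)^2dv/G(T)$. This gives a deterministic probability kernel $k_0$ with
$$2T\ge\frac{\gamma\lambda^2}2G(T)\int_WE\Big[1_{\{\xi_0(s)=j\}}e^{-2\lambda\langle\xi(s),k_0\rangle}\Big]ds .$$
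Hence some $s\in W$ satisfies
$$E\Big[1_{\{\xi_0(s)=j\}}e^{-2\lambda\langle\xi(s),k_0\rangle}\Big]\le CL^{15}e^{-L}.\tag{3.1}$$
Let $s_1$ be the start of its window, and put $s_0=s_1-r$.

**Step 2: transfer to time $s_1$.** Let $Y$ be $\lambda\langle\xi(s),k_0\rangle$ plus the number of jumps into $0$ during $[s_1,s]$. First moments are those of free walks. So $E[Y\mid\mathcal F_{s_1}]=\lambda\langle\xi(s_1),k\rangle$ for a deterministic $k\ge0$ with $\|k\|_1\le2$. Let
$$\mathcal A=\{\xi_0(s_1)=j,\ \langle\xi(s_1),k\rangle\le L^3/4\}.$$
On $\mathcal A$, the conditional probability of $Y\ge1$ is at most $1/4$. The conditional probability that a departure or branching occurs at $0$ in $[s_1,s]$, before any arrival, is at most $(j+\gamma)\lambda\le1/4$. Thus (3.1) gives $P(\mathcal A)\le CL^{15}e^{-L}$.

**Step 3: intermediate densities are rare.** Put
$$M=E[\xi_0(s_1)\mid\mathcal F_{s_0}],\qquad M'=E[\langle\xi(s_1),k\rangle\mid\mathcal F_{s_0}].$$
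Then $EM=\theta$ and $EM'\le2\theta$. During $[s_0,s_1]$ the particles are independent, and $\sup p_r\le CL^{-3}$. On
$$\mathcal B=\{L^{-2}\le M\le(1-\varepsilon)L,\ M'\le L^2\},$$
(2.4) gives $P(\xi_0(s_1)=j\mid\mathcal F_{s_0})\ge cL^{-2j}e^{-(1-\varepsilon)L}$.

Condition further on which $j$ particles end at $0$. Each other particle is then conditioned on an event of probability at least $1/2$. So the conditional mean of $\langle\xi(s_1),k\rangle$ is at most $2j+2M'=o(L^3)$. By Markov's inequality,
$$P(\mathcal A)\ge cL^{-2j}e^{-(1-\varepsilon)L}P(\mathcal B).$$
Hence $P(\mathcal B)\le CL^{15+2j}e^{-\varepsilon L}$, and
$$P(\xi_0(s_1)>0)\le E[M\wedge1]\le L^{-2}+P(\mathcal B)+\frac{2\theta}{L^2}+\frac{\theta}{(1-\varepsilon)L}.$$

Finally, compare $\eta$ with the system that moves freely until time $T-s_1$ and then evolves as $\xi$. Lemma 4 gives $P(\eta_0(T)>0)\le P(\xi_0(s_1)>0)$. Let $T\to\infty$ and then $\varepsilon\downarrow0$. ∎

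## 4. Theorem 2: a reduction, and case (a)

In Sections 4 and 5, $b$ is supported in $\{1,\dots,J\}$ and $b(j)>0$. Write $H=H(t)$. It suffices to prove the following for all $\rho>0$ and $\varepsilon\in(0,1)$:
$$\limsup_{t\to\infty} H\,P_{\mathrm{Poi}(\rho)}(\eta_0(t)>0)\le\rho,\tag{U}$$
$$E_{\mathrm{Poi}((1+\varepsilon)H)}\big(\eta_0(t)-(1+2\varepsilon)H\big)^+\to0.\tag{C}$$

To see this, put $Y=\eta_x(t)$, so that $EY=\theta$. By (U) and Lemma 5, $HP(Y>0)\le\theta+o(1)$.

If $\Pi\sim\mathrm{Poi}((1+\varepsilon)H)$ is independent, uniform integrability gives $\sup_yE(\eta_y(0)-\Pi_y)^+\to0$. Monotonicity, (2.1) and (C) then give $E(Y-(1+2\varepsilon)H)^+\to0$. Hence $E(Y-H)^+\le2\varepsilon\theta+o(1)$ for every $\varepsilon$, so $E(Y-H)^+\to0$.

Since $\theta\le HP(Y>0)+E(Y-H)^+$, we get $HP(Y>0)\to\theta$. Also
$$E|Y-H1_{\{Y>0\}}|=2E(Y-H)^+-\theta+HP(Y>0)\to0 .$$
The Palm statement follows from
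$$Y1_{\{|Y-H|>\varepsilon H\}}\le(1+1/\varepsilon)\,|Y-H1_{\{Y>0\}}|.$$

In case (a), (U) is Theorem 1. It remains to prove (C).

**Constants.** Put $u=(1+\varepsilon)H$ and $T=\lceil t\rceil$. Choose, in this order:

- $z\in(0,1)$ with $(1+\varepsilon)(1-z)=1+\varepsilon/2$;
- an integer $k$ with $(\varepsilon(k-1)/2-1)H\ge6\log T$ for large $t$, which is possible by assumption (a);
- $D$ with $k^2\sup_{v\ge D,\,x}p_v(x)\le1$;
- $A=2kD\|b\|_\infty+1$.

**A stopped system.** Let $\Lambda=\{x:\sup_{v\le T}p_v(x)\ge1/T\}$. The walk visits at most $T+1$ sites in expectation by time $T$, so $|\Lambda|\le T(T+1)$.

Start $\tilde\eta$ from $\mathrm{Poi}(u)$ restricted to a finite box. Switch off branching at $y$ forever at the first time $\sigma_y$ at which the accumulated part of some $I_{x,n}$, with $x\in y+\Lambda$ and integer $n\le T$, reaches $A$.

Sites $y$ with $x-y\notin\Lambda$ contribute at most $\|b\|_\infty$ to $I_{x,n}$. So $I_{x,n}\le A+\|b\|_\infty$. Since $p_v\le e\,p_{v+w}$ for $0\le w\le1$,
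$$I_{x,s}\le C\qquad\text{for all $x$ and all real } s\le T.\tag{4.1}$$
The estimates below hold in the $\limsup$ as the box increases to $\mathbb Z^d$.

**A multipoint bound.** Take sites $y_1,\dots,y_k$ and times $0<s_1<\dots<s_k\le T$ with gaps at least $D$. For a walk $X$, put
$$h_s(y)=E\big[z^{\#\{i:\ s_i>s,\ X(s_i)=y_i\}}\,\big|\,X(s)=y\big].$$
Then $h\ge z^k$ and $1-h_s(y)\le\sum_{i:s_i>s}p_{s_i-s}(y_i-y)$. By (4.1), $\int V\le C$.

The process $Z_s\prod_{i:s_i\le s}z^{\tilde\eta_{y_i}(s_i)}$ almost surely has no jump at the times $s_i$. So (2.3) applies across these times. By Bonferroni's inequality,
$$\sum_y(1-h_0(y))\ge(1-z)\Big(k-\sum_{i<l}p_{s_l-s_i}(y_l-y_i)\Big)\ge(1-z)(k-1).$$
Since $b(n)\le Cz^n$, it follows that
$$E\prod_ib(\tilde\eta_{y_i}(s_i))\le C\,EZ_0\le Ce^{-u(1-z)(k-1)}.\tag{4.2}$$

**Stopping is rare.** The time integrand of $I_{x,n}$ is at most $\|b\|_\infty$. If $I_{x,n}\ge A$, the $D$-separated time tuples therefore contribute at least $(A-2kD\|b\|_\infty)^k=1$ to $I_{x,n}^k$. By (4.2),
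$$P(I_{x,n}\ge A)\le C\,G(T)^ke^{-u(1-z)(k-1)}\le CT^{-6}.$$
Hence $P(\sigma_y\le T)\le CT^{-3}$.

Apply (2.2) to truncations of $\phi(n)=(n-(1+2\varepsilon)H)^+$. It shows that replacing $\eta$ by $\tilde\eta$ changes the expectation in (C) by $O(T^{-2})$.

Finally, (2.3) and (4.1) give $E(1+\lambda)^{\tilde\eta_0(t)}\le Ce^{\lambda u}$. Choose $\lambda>0$ with $(1+2\varepsilon)\log(1+\lambda)>(1+\varepsilon)\lambda$. Then $E\phi(\tilde\eta_0(t))\le Ce^{-cH}$, which proves (C). ∎

## 5. Dimension two

**Motivation (not used in the proof).** Let $g_\tau(u)$ be the mean branching rate, starting from density $u$, at the time when $G=\tau$. One expects $\partial_\tau g=\frac12g\,\partial_u^2g$. This is the equation that governs the two-dimensional nonlinear stochastic heat equation in [DG, DGr], which suggested our approach.

The equation formally conserves $\int u\log(g_\tau/g_0)\,du$. Suppose that, up to logarithms, $g_\tau\approx1/\tau$ on $[0,H]$ and $g_\tau\approx g_0\approx e^{-u}$ beyond $H$. Then $\int_0^Hu(u-\log\tau)\,du=0$, that is, $H=\frac32\log\tau$.

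We prove a one-step version of the equation and compare with explicit barriers.

### 5.1. Notation and basic estimates

Fourier inversion and Chernoff's bound give, for $v\ge1$,
$$p_v(x)\le Cv^{-1}e^{-c|x|/\sqrt v},\qquad|\nabla p_v|\le Cv^{-3/2},\qquad|\partial_vp_v|\le Cv^{-2}.$$
Also $\|p_v\|_2^2\sim c_0/v$ as $v\to\infty$. Hence, for $\gamma\le1/2$,
$$\sum_x\ \sup_{|x'-x|\le\gamma\sqrt v,\ |v'-v|\le\gamma v}|p_{v'}(x')-p_v(x)|\le C\sqrt\gamma ,\tag{5.1}$$
and likewise for $vp_v^2$.

*Scale* $\tau$ means time $t_\tau=e^{\tau/c_0}$. Thus $G(t_{\tau+1})-G(t_\tau)\to1$. Let $\mathbf e_\tau$ be an independent exponential time with mean $t_\tau$. Fix $\kappa\in(0,10^{-3}]$ and put
$$\ell=\log\tau,\qquad N=\tau^\kappa .$$
A quantity is *negligible*, written $\mathrm{neg}$, if it is $O(e^{-cN})$. "W.h.p." means outside an event of negligible probability. Constants do not depend on the scales or on the initial law.

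A *$\tau$-cell* is a square of side $a_\tau=\lceil\sqrt{t_{\tau-N}}\,\rceil$. A *$\tau$-block* is a square made of $\lceil t_N\rceil^2$ cells, so its side is of order $\sqrt{t_{\tau+N}}$.

In this section a *law* is a translation-invariant law. A *gridded* law comes with a jointly invariant random translate of the tiling by cells. It is *$(\tau,u)$-flat* if each cell contains exactly $\lfloor ua_\tau^2\rfloor$ particles. Define
$$\beta_\tau(\mu)=E_\mu b(\eta_0(\mathbf e_\tau)),\qquad S(\tau)=\sup\{\beta_\tau(\mu):\mu\text{ has density at most }e^{\ell^2}\}.$$
Over $(\tau,u)$-flat laws $\mu$, define
$$\overline g_\tau(u)=\sup_\mu\beta_\tau(\mu),\qquad\underline g_\tau(u)=\inf_\mu\beta_\tau(\mu),\qquad q_\tau(u)=\sup_\mu P_\mu(\eta_0(\mathbf e_\tau)\le J).$$

We can change cell densities from $A$ to $A'$ by adding or deleting uniformly chosen particles. By (2.1), this changes $E\phi(\eta_0(t))$ by at most $\mathrm{Lip}(\phi)E|A-A'|$. Rounding errors are negligible. By monotonicity, $q_\tau$ is nonincreasing. Clearly $\overline g_\tau\le\|b\|_\infty q_\tau$.

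For a flat configuration with $u\le\tau$, the heat kernel bounds give
$$\eta p_s(x)=u+\mathrm{neg}\quad(s\ge t_{\tau-3N/4}),\qquad\eta p_s(x)\le Cu\Big(1+\frac{a_\tau^2}{1+s}\Big)\quad(s\ge0).\tag{5.2}$$

**Second moments.** Let $\mu$ have density $m$, and put $\beta=\beta_\tau(\mu)$. For summable $k$, write $P_vk(y)=\sum_xp_v(x-y)k(x)$. Then
$$E\,\mathrm{Var}\big(\langle\eta(\mathbf e_\tau),k\rangle\,\big|\,\eta(0),\mathbf e_\tau\big)=\beta\int_0^\infty e^{-v/t_\tau}\|P_vk\|_2^2\,dv+O(m\|k\|_2^2).\tag{5.3}$$
Indeed, at time $t$ branching contributes $\int_0^t\|P_{t-s}k\|_2^2\,Eb(\eta_0(s))\,ds$. Motion contributes the same amount as for free walks. Average over $t$.

Put $X_\sigma=\eta(\mathbf e_\tau)p_{t_\sigma}(0)$. For flat laws with $u\le\tau$, and for $N\le\sigma\le\tau-N$, (5.2) and (5.3) give
$$EX_\sigma=u+\mathrm{neg},\qquad E(X_\sigma-u)^2=(1+o(1))(\tau-\sigma)\beta+\mathrm{neg}.\tag{5.4}$$

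**Localization.** For a $\sigma$-block $Q$, let $\eta^Q$ be the gridded law obtained by repeating $\eta|_Q$ periodically and shifting uniformly. By (2.1), for bounded $\phi$,
$$\Big|\frac1{|Q|}\sum_{x\in Q}E_\eta\phi(\eta_x(\mathbf e_\sigma))-E_{\eta^Q}\phi(\eta_0(\mathbf e_\sigma))\Big|\le\mathrm{Lip}(\phi)\langle\eta,w_Q\rangle .\tag{5.5}$$
Here $w_Q\ge0$ is deterministic. Its mass is at most twice the probability that a reversed walk, started uniformly in $Q$, is outside $Q$ at time $\mathbf e_\sigma$. So $\|w_Q\|_1\le Ce^{-c\sigma^\kappa}$.

If $\tau/2\le\sigma\le\tau-10N$, then $\mathbf e_\tau$ and $\mathbf e_\tau+\mathbf e_\sigma$ are negligibly close in total variation. So, for density at most $e^{\ell^2}$ and a block $Q\ni0$,
$$E_\mu\phi(\eta_0(\mathbf e_\tau))=E\big[E_{\eta(\mathbf e_\tau)^Q}\,\phi(\eta_0(\mathbf e_\sigma))\big]+\mathrm{neg}.\tag{5.6}$$

### 5.2. The one-step equation

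Consider the hypothesis
$$S(\tau)\le C\tau^{\alpha-1}.\tag{$S_\alpha$}$$
It does not involve $\kappa$, and $(S_1)$ is trivial. In this subsection we assume $(S_\alpha)$ with $\kappa\le\alpha\le1$, and put
$$B=B_\tau=\tau^{\alpha/2+\kappa}.$$

Start from a $(\tau,u)$-flat law with $u\le\tau$. Fix a *target* $(x,t)$ with $t_{\tau-N/2}\le t\le t_{\tau+N}$. For $t_\sigma\le t$, put
$$M_\sigma=\eta(t-t_\sigma)p_{t_\sigma}(x).$$
This is a martingale as $\sigma$ decreases, and it starts from $u+\mathrm{neg}$. Let $I_\sigma$ be the part of $I_{x,t}$ with $t-s\in[t_{\sigma-1},t_\sigma]$. Write $\sigma'=\sigma-3\sigma^\kappa$.

We repeatedly use the following bound.

**(G)** Let $i\ge\tau^{-4}$, and run $M$ from a deterministic scale down to scale $\tau/5$. W.h.p. it stays within $\sqrt{Ni}$ of its starting value for as long as the accumulated part of $I_{x,t}$ is at most $i$.

To prove (G), use (2.3) with $\lambda=\pm\sqrt{N/i}$ and the maximal inequality. On these scales $h=1+o(1)$. Also $\log Z=\lambda M+o(1)$ as long as $M\le e^N$, and this holds w.h.p. by Doob's inequality.

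**Lemma 6.** Fix $\xi>0$, and let $\sigma\ge\tau^\xi$ with $t_\sigma\le t$. There is a deterministic measure $\nu$ of mass $1+o(1)$ on pairs $(s,Q)$ with the following properties. Each $s$ lies in $[\max(t-t_\sigma,t/\sigma^3),t]$, and each $Q$ is a $\sigma'$-block within distance $C\sigma\sqrt{t_\sigma}$ of $x$. With probability at least $1-e^{-\sigma^2}$,
$$I_\sigma=\int\beta_{\sigma'}(\eta(s)^Q)\,d\nu+O(\sigma^{-3})\le2S(\sigma')+O(\sigma^{-3}).$$

*Proof.* Discard times $s<t/\sigma^3$ and blocks farther than $\sigma\sqrt{t_\sigma}$ from $x$. This costs $O(\sigma^{-3})$. Divide the rest into at most $e^{C\sigma}$ pieces, each a $\sigma'$-block times an interval of length about $t_{\sigma-\sigma^\kappa}$. By (5.1), we may replace the weight $p_{t-s}(x-y)^2$ by a constant on each piece. These constants define $\nu$.

For one piece put
$$F(\eta)=|Q|^{-1}\sum_{y\in Q}b(\eta_y),\qquad R(\eta)=E_\eta F(\eta(\mathbf e_{\sigma'})).$$
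By the resolvent identity,
$$t_{\sigma'}R(\eta(s))+\int_0^s(F-R)(\eta(v))\,dv$$
is a martingale. Its increments over time $t_{\sigma'}$ are $O(t_{\sigma'})$, and the piece contains at least $e^{c\sigma^\kappa}$ such steps. By Azuma's inequality, the time averages of $F$ and $R$ differ by at most $\sigma^{-3}$ on every piece, except with probability $e^{-\sigma^3}$.

By (2.3), (5.2) and $I_{y,s}\le C\tau$, we have $Ee^{\eta_y(s)/\tau}\le C$ at the retained times. Fix $(s,Q)$. Jensen's inequality and $\tau\le\sigma^{1/\xi}$ show that, except with probability $e^{-\sigma^3}$, we have $\langle\eta(s),w_Q\rangle\le\sigma^{-3}$ and the density of $Q$ is at most $e^{(\log\sigma')^2}$.

By Markov's inequality, the exceptional pairs have $\nu$-measure at most $\sigma^{-3}$, except with probability $2\sigma^3e^{-\sigma^3}$. Now apply (5.5) and the definition of $S$. ∎

**Lemma 7.**

(a) $q_\tau(B)$ is negligible. If $(S_{\kappa/5})$ holds, then $q_\tau(v)\le e^{-(1-o(1))v}$ for $v\asymp\tau^{\kappa/4}$.

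(b) Let $\mu$ be gridded at scale $\tau$, and let $A$ be the density of the cell containing $0$. For every $v\ge0$, $\beta_\tau(\mu)$ lies within
$$C\frac B\tau E|A-v|+CE(|A-v|-B)^++\mathrm{neg}$$
of the interval $[\underline g_\tau(v),\overline g_\tau(v)]$.

*Proof.* (a) Suppose $(S_\xi)$ holds. Use Lemma 6 above scale $\tau^\xi$, and boundedness of $b$ below it. This gives $I_{0,t}\le C\tau^\xi$, except with probability $Ce^{-\tau^{2\xi}}$. By (2.3), for $\lambda\in(0,1)$ and $v\le\tau$,
$$q_\tau(v)\le(1-\lambda)^{-J}\exp\Big(-\lambda(v-1)+\frac{C\lambda^2\tau^\xi}{1-\lambda}\Big)+Ce^{-\tau^{2\xi}}+\mathrm{neg}.$$
For the first claim take $\xi=\alpha$ and $\lambda=\tau^{-\alpha/2}$. For the second take $\xi=\kappa/5$ and a fixed $\lambda$ arbitrarily close to $1$.

(b) At the cost of the second error term, we may assume $|A-v|\le B$. If $v\ge3B$, all the quantities being compared are negligible by (a).

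Otherwise, adjust the cells of $\eta$ to obtain a $(\tau,v)$-flat $\eta'$. Choose a $(\tau,5B)$-flat $\eta''\ge\eta\vee\eta'$. Let $X,X',X''$ be the corresponding coupled versions of $X_N$. Then
$$|X^2-X'^2|\le2X''|X-X'|\le10B|X-X'|+2X''|X''-5B|.$$
The last term has negligible mean, by (a) and (5.4). Also $E|X-X'|\le E|A-v|+\mathrm{neg}$. The same bounds hold for the conditional means given the initial configurations and $\mathbf e_\tau$.

So the mean conditional variances of $X$ and $X'$ differ by at most $20B\,E|A-v|+\mathrm{neg}$. By (5.3), up to negligible terms they are the two values of $\beta_\tau$ times one common factor, and that factor is asymptotic to $\tau$. ∎

Call $t$ *typical* if $t_{\tau-N/4}\le t\le t_{\tau+N/2}$.

**Lemma 8.** Let $t$ be typical, $\sigma\ge\tau/3$ and $t_\sigma\le t$.

(a) Let $\max(t-t_\sigma,t/\tau^4)\le s\le t$. Let $A$ be the density at time $s$ of a square of side at least $\sqrt{t_{\sigma-10N}}$, contained within distance $\sqrt{t_{\sigma+N}}$ of $x$. Then $E(|A-M_\sigma|-CB\tau^{-1/2})^+$ is negligible.

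(b) W.h.p.,
$$(1-o(1))\,\underline g_{\sigma'}(M_\sigma)-CB^2\tau^{-3/2}\le I_\sigma\le2\,\overline g_{\sigma'}(M_\sigma)+CB^2\tau^{-3/2}.$$

*Proof.* (a) Put $r=t_{\sigma-11N}$. Up to a negligible $L^1$ error, $A$ is the average of $\eta(s)p_r(y)$ over $y$ in the square.

Compare the martingales with targets $(y,s+r)$ and $(x,t)$. At time $(t-t_{\sigma+2N})^+$ they are negligibly close in $L^1$. This follows from (5.1) if that time is positive, and from (5.2) if it is zero.

From there they reach $\eta(s)p_r(y)$ and $M_\sigma$ after $O(N)$ unit scales. By Lemma 6, each accumulates at most $i=CN\tau^{\alpha-1}$ w.h.p. By (G), each moves at most $CB\tau^{-1/2}$ w.h.p. Their second moments are $O(\tau^2)$, so the exceptional events contribute negligibly. Average over $y$.

(b) Apply Lemma 7(b) at scale $\sigma'$, with $v=M_\sigma$, to the integrand in Lemma 6. Bound the errors by (a) and Markov's inequality. ∎

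**Lemma 9.** Let $\tau/2\le\sigma\le\tau-10N$. Put
$$X=X_{\sigma+3N},\qquad\beta=\beta_\tau(\mu),\qquad\mathcal E=CB\tau^{-1}\sqrt{N\beta}+\mathrm{neg}.$$
For any law of density at most $e^{\ell^2}$,
$$\beta\le\sup_v\overline g_\sigma(v)+\mathcal E+CN\beta/B.\tag{5.7}$$
For a $(\tau,u)$-flat law with $u\le\tau$, and any $v\ge0$,
$$E\underline g_\sigma(X)-\mathcal E\le\beta\le E\overline g_\sigma(X)+\mathcal E,\tag{5.8}$$
$$P(\eta_0(\mathbf e_\tau)\le J)\le q_\sigma(v)+P(X<v+CB\tau^{-1/2})+\mathrm{neg}.\tag{5.9}$$

*Proof.* Let $A$ be the density at time $\mathbf e_\tau$ of a cell of the block $Q$ in (5.6). Write $A-X=\langle\eta(\mathbf e_\tau),k\rangle$. Then $\|P_wk\|_2^2\le C/(w+a_\sigma^2)$ for all $w$.

Since $k$ has sum zero, (5.1) also gives, for $w\ge t_{\sigma+3N}$,
$$\|P_wk\|_1\le C(t_{\sigma+3N}/w)^{1/4},\qquad\|P_wk\|_2^2\le Cw^{-1}(t_{\sigma+3N}/w)^{1/4}.$$
By (5.3), $A-X$ is therefore the sum of a variable with second moment at most $CN\beta+\mathrm{neg}$ and a variable that is negligible in $L^1$. Now (5.6) and Lemma 7(b), with $v=X$, give (5.7).

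For a flat law, $X$ equals $M_{\sigma+3N}$ for the target $(0,\mathbf e_\tau+t_{\sigma+3N})$, whose time is typical w.h.p. By Lemma 8(a), $E(|A-X|-CB\tau^{-1/2})^+$ is negligible; atypical times are handled by the preceding decomposition. This removes the term $CN\beta/B$ and gives (5.8).

For (5.9), use (5.6) with $\phi=1_{[0,J]}$. On the event $X\ge v+CB\tau^{-1/2}$, fill each cell up to density $v$, at negligible mean cost. ∎

Below, $M$ always refers to this target, conditionally on $\mathbf e_\tau$.

### 5.3. The upper barrier

**Proposition 10.** $(S_\alpha)$ holds for every $\alpha>0$. Moreover, for every $\kappa\in(0,10^{-3}]$ and $c_1>3/2$, we have $q_\tau(c_1\ell)\le\tau^{-3/2}$ for large $\tau$.

*Proof.* Fix $\varepsilon\in(0,1/100]$ and a large $\tau_0$, and put $\ell_0=\log\tau_0$. We run the same argument in two settings.

- **(I)** $(S_\alpha)$ holds and $\kappa=\alpha/1000$. For $\tau_0\le\tau\le\tau_0^{1.01}$, put $L=L(\tau)=8B_{\tau_0}\ell/\ell_0$.
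- **(II)** $(S_\xi)$ holds for all $\xi>0$, and we take $\alpha=\kappa$. For $\tau\ge\tau_0$, put $L=(\frac32+4\varepsilon)\ell+8B_{\tau_0}(\ell/\ell_0)^{1-\varepsilon}$.

In both settings,
$$B\le L\tau^{1/100},\qquad\ell\le L\le\tau^{0.6},\qquad\frac{1-\varepsilon}\ell\le\frac{d\log L}{d\ell}\le\frac1\ell .$$
In this proof $o(1)$ refers to $\tau_0\to\infty$, uniformly in $\tau$.

Put $n=1+1/\varepsilon$, and let $\Psi$ solve $\Psi'=n^{-1}\log(1+\Psi^n)$ with $\Psi(0)=1$. It is positive and increasing on $\mathbb R$. The equation gives
$$0<\Psi\Psi''\le\Psi',\qquad\Psi'(x)\asymp\frac{\Psi(x)}{1+|x|},$$
together with $\Psi(x)\sim x\log x$ at $+\infty$ and $\Psi(x)\asymp|x|^{-\varepsilon}$ at $-\infty$. Changing $x$ by $o(1+|x|)$ changes $\Psi$ and $\Psi'$ by factors $1+o(1)$.

Define
$$f_\tau(u)=\frac{L^2}\tau\,\delta y_0\,\Psi(y/y_0),\qquad y=1-\frac uL,\quad y_0=\tau^{-1/2-2\varepsilon},\quad\delta=\frac{2-4\varepsilon}\ell .$$
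Then
$$L^2\tau^{-3/2-3\varepsilon}\le f_\tau(u)\le CL^2(y^++y_0)/\tau\qquad(|y|\le1),\tag{5.10}$$
$$f_\tau(u)=(1+2\varepsilon-8\varepsilon^2+o(1))L^2y/\tau\qquad(\ell^{-2}\le y\le1).\tag{5.11}$$

Put $u_1=u_1(\tau)=L(1+\ell^{-3})$. We claim that
$$q_\tau(u_1)\le\tau^{-3/2-3\varepsilon},\qquad\overline g_\tau(u)\le f_\tau(u\wedge2L)\quad\text{for all }u\ge0.\tag{5.12}$$

For $\tau\le4\tau_0$ we have $L/2\ge B$. Lemma 7(a) then gives the first bound, and the second for $u\ge L/2$. Step 2 below uses only the first bound and covers the remaining $u$.

For $\tau>4\tau_0$ we argue by induction, assuming (5.12) on $[\tau_0,\tau-1]$.

**Step 1: $u\ge u_1$.** Start from a $(\tau,v)$-flat law with $u_1\le v\le\tau$, and take $\sigma=\tau/2$. While $M\ge L$, Lemma 8(b) and (5.10) show that each unit scale contributes at most $CL^2\tau^{-1.48}$ to $I$, w.h.p.

Apply (G) with $i=CL^2\tau^{-0.48}$, proceeding through the unit scales one at a time. W.h.p. $M$ stays within $L\tau^{-1/5}$ of $v$, and in particular stays above $L$. Then (5.9) gives
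$$q_\tau(v)\le q_{\tau/2}\big(v(1-\tau^{-1/10})\big)+\mathrm{neg}.$$
Since $L(\tau/2)\le(1-c/\ell)L(\tau)$, the new density is at least $u_1(\tau/2)$. So this inequality can be iterated, starting from $v=u_1$.

In setting (I), iterate until the scale is at most $4\tau_0$. Lemma 7(a) gives $q_\tau(u_1)\le Ce^{-c\tau_0^\kappa}$.

In setting (II), if $\tau\le u_1^{4/\kappa}$, Lemma 7(a) directly gives $q_\tau(u_1)\le\exp(-\tau^{\kappa/4}/2)$. Otherwise, iterate until the scale lies in $(u_1^{4/\kappa}/2,\,u_1^{4/\kappa}]$; note that $u_1^{4/\kappa}\ge\tau_0^6$. The total loss of density is $o(u_1)$, and the total error is $O(e^{-cu_1^4})$. Lemma 7(a) gives $q_\tau(u_1)\le e^{-(1-o(1))u_1}$.

In every case the first bound of (5.12) follows. By (5.10), so does the second bound for $u\ge u_1$.

**Step 2: $y\ge\ell^{-2}$.** Couple a $(\tau,u)$-flat law below a $(\tau,u_1)$-flat law. Let $X\le X''$ be the two versions of $X_N$. Put $V=E(X-u)^2$ and $V''=E(X''-u_1)^2$.

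By (5.4) and the bound on $q_\tau(u_1)$, we have $V''=o(1)$. Since $EX^2\le EXX''$,
$$V\le u(u_1-u)+\sqrt{VV''}+\mathrm{neg}.$$
As $L^2y\ge1$, this gives $V\le(1+o(1))L^2y$. By (5.4) and (5.11), $\beta\le f_\tau(u)$.

**Step 3: $-\ell^{-3}<y<\ell^{-2}$.** Put
$$f=f_\tau(u),\qquad\omega=|y|+y_0,\qquad D=\omega\tau^{9/10},\qquad\sigma=\tau-D .$$
Then $D\gg N$. On $[\sigma-N,\tau]$ the relative change of $L$ is $o(\omega)$.

While $|M-u|\le L\omega$, Lemma 8(b) and (5.10) bound the accumulated part of $I$, w.h.p., by
$$CD\,(L^2\omega/\tau+B^2\tau^{-3/2})\le CL^2\omega^2\tau^{-3/50}.$$
By (G), $X=X_{\sigma+3N}$ satisfies $|X-u|\le L\omega\tau^{-1/50}$ w.h.p.

Put
$$\Gamma=\frac{L^2\delta\,\Psi'(y/y_0)}{\tau^2\ell},\qquad\vartheta=\frac{D\,\Gamma}f\asymp\frac{\tau^{-1/10}}\ell .$$
Differentiation gives
$$\tau\partial_\tau f=\frac{L^2\delta\Psi'}\tau\Big[(1-y)\frac{d\log L}{d\ell}+O(\omega)\Big],\qquad\tfrac12f\,\partial_u^2f=\frac{L^2\delta^2}{2\tau^2}\Psi\Psi''\le(1-2\varepsilon)\Gamma .$$
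Since $\omega=o(1/\ell)$, the first formula yields $f_\sigma(u)\le f\,[1-(1-\varepsilon-o(1))\vartheta]$. Taylor's formula, the second formula and (5.4) yield
$$E\overline g_\sigma(X)\le f_\sigma(u)+(1-2\varepsilon+o(1))\vartheta\beta+\mathrm{neg}.$$

Suppose $\beta\ge f$. Then (5.10) gives $\mathcal E\le\tau^{-1/5}\beta$. So (5.8) gives
$$\beta\le\beta\,[1-(\varepsilon-o(1))\vartheta],$$
a contradiction. This proves (5.12).

**Conclusion.** In setting (I), take $\tau=\tau_0^{1.01}$. For all large $\tau$ we get
$$\sup_u\overline g_\tau(u)\le CL^2/\tau\le C\tau^{0.995\alpha-1}.$$
Since $N/B\to0$, (5.7) with $\sigma=\tau/2$ gives
$$S(\tau)\le C\tau^{0.995\alpha-1}+CB^2N/\tau^2 .$$
Thus $(S_\alpha)$ implies $(S_{0.995\alpha})$. Starting from $(S_1)$, we obtain every $(S_\alpha)$.

Setting (II) is therefore available. There $u_1\sim(\frac32+4\varepsilon)\ell$ as $\tau\to\infty$, and $\varepsilon$ is arbitrary. ∎

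### 5.4. The lower barrier

Start from a $(\tau,u)$-flat law with $u\le3\ell$, and put $\beta=\beta_\tau(\mu)$ and $r=\ell^3$. Let $\zeta$ be the number of particles at $0$ after $\eta(\mathbf e_\tau)$ moves freely for time $r$. Its conditional mean is $W=\eta(\mathbf e_\tau)p_r(0)$.

By (5.2) and (5.3),
$$E(W-u)^2=(1+o(1))\tau\beta+O(\ell^{-2}).\tag{5.13}$$
By (2.2), for every $1$-Lipschitz $\phi$,
$$|E\phi(\zeta)-E\phi(\eta_0(\mathbf e_\tau+r))|\le Cr\beta .\tag{5.14}$$
Take $\phi=1_{\{j\}}$, and note that $P(\eta_0(\mathbf e_\tau+r)=j)\le C\beta$. With (2.4) this gives
$$E\big[W^je^{-W};\ \ell^{-2}\le W\le3\ell\big]\le C\ell^3\beta .\tag{5.15}$$

Fix $u_0>0$. If $\beta\le1/(\tau\ell)$, then (5.13) gives $P(|W-u|\le u_0/2)\ge1/2$. Hence, for large $\tau$,
$$\underline g_\tau(u)\ge\ell^{-4}\min(e^{-u},1/\tau)\qquad(u_0\le u\le2\ell).\tag{5.16}$$

**Proposition 11.** Let $\varepsilon=\kappa\le10^{-3}$ and $\rho>0$. For large $\tau$,
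$$\tau\,\underline g_\tau(\rho)\ge(\tfrac32-25\varepsilon)\rho\ell .$$

*Proof.* Take $\alpha=\kappa$ and $u_0=\varepsilon\rho$. Fix a large final scale $\tau_1$, put $\ell_1=\log\tau_1$, and define
$$L=(\tfrac32-20\varepsilon)\,\ell_1(\ell/\ell_1)^{1+\varepsilon}.$$
Let $\tau_0$ be the scale at which $L=\ell^{-3}$. Then $\tau_0\to\infty$ as $\tau_1\to\infty$.

Put $y_*=\tau^{-1/2+10\varepsilon}$. Let $\chi(y)=y\log y$ for $y\ge y_*$, continued to the left by its tangent line. Define
$$f_\tau(u)=\frac{L^2}\tau\varphi(y),\qquad\varphi(y)=(1-\varepsilon)y(1-y)+\delta\chi(y),\qquad y=1-\frac{u-u_0}L,\quad\delta=\frac{2+6\varepsilon}\ell .$$
We prove by induction that $\underline g_\tau\ge f_\tau$ for $\tau\in[\tau_0,\tau_1]$. Evaluating this at $(\tau_1,\rho)$ proves the proposition.

We have $\varphi\le0$ outside $(0,1)$, and $\varphi\le y$ on $(0,1)$. So (5.16) proves the claim for $\tau\le4\tau_0$. Since $L\le(\frac32-20\varepsilon)\ell$, it also proves the claim unless
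$$f:=f_\tau(u)\ge\tau^{-3/2+19\varepsilon}\quad\text{and}\quad\tau^{-1/2+19\varepsilon}\le y<1 .$$

In this range $\delta|\log y|\le1-30\varepsilon$. Therefore
$$\varphi\asymp y(1-y),\qquad|\varphi'|\le C,\qquad\varphi'\le\varphi/y+\delta .$$
Differentiating at fixed $u$ gives
$$\tau\partial_\tau f\le f\Big[-1+o(1)+\frac{1+\varepsilon+o(1)}{\ell y}\Big].\tag{5.17}$$

Put $D=y\tau^{9/10}$, $\sigma=\tau-D$ and $X=X_{\sigma+3N}$. On $[\sigma-N,\tau]$, both $y$ and $f$ change by factors $1+o(1)$. Suppose that some flat law has $\beta<f$. We bound $Ef_\sigma(X)-f_\sigma(u)$ from below.

By (5.4), the quadratic part of $\varphi$ contributes at least $-(1-\varepsilon+o(1))Df/\tau$. The convex part $\delta\chi$ contributes at least $-\mathrm{neg}$.

If $y\le1/2$, we improve the second bound. Stop $M$ when $|M-u|\ge Ly\tau^{-1/50}$, or at scale $\sigma+3N$ if that comes first. Call the stopped value $X^*$. The jumps of $M$ are negligible. We claim that, even after restricting to typical target times,
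$$E(X^*-u)^2\ge(1-o(1))Df .$$

If early stopping has probability at least $1/\ell$, the claim follows from $Df\le L^2y^2\tau^{-1/10}$. Otherwise, bound the second moment below by the mean accumulated part of $I$. When there is no early stopping, Lemma 8(b) and the induction hypothesis show that each of $(1-o(1))D$ unit scales contributes at least $(1-o(1))f$, w.h.p. Here we used $B^2\tau^{-3/2}=o(f)$. This proves the claim.

By optional stopping, Jensen's inequality and $\chi''=1/y$, the convex part therefore contributes at least
$$(1-o(1))\frac{\delta\,Df}{2\tau y}.$$

Since $\mathcal E\le f\tau^{-1/5}$, (5.8) and (5.17) now give
$$\beta\ge f+\frac{Df}\tau\Big[\varepsilon-o(1)+\frac{(1+3\varepsilon)1_{\{y\le1/2\}}-1-\varepsilon-o(1)}{\ell y}\Big]-f\tau^{-1/5}.$$
The middle term is at least $cf\tau^{-1/10}/\ell$. So $\beta>f$, a contradiction. ∎

### 5.5. Proof of Theorem 2(b)

A Poisson field of density $O(\ell)$ can be made flat at negligible $L^1$ cost. We may therefore pass between Poisson and flat laws using (2.1).

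**Proof of (C).** Let $t=t_\tau$, so that $H\sim\frac32\ell$. Put $u=(1+\varepsilon)H$. Proposition 10 gives $\beta\le C\tau^{-3/2}$. By (5.13), $E(W-u)^2=O(\ell^{-2})$.

Conditionally, $\zeta$ is a sum of independent Bernoulli variables. Thinning it to mean at most $u$ and applying Chernoff's bound,
$$E(\zeta-(1+2\varepsilon)H)^+\le E(W-u)^++o(1)\to0 .$$
By (5.14), the same holds with $\eta_0(\mathbf e_\tau+r)$ in place of $\zeta$.

Under a Poisson law the mean is constant, so Lemma 4 shows that $E(\eta_0(s)-v)^+$ is nondecreasing in $s$. Since $P(\mathbf e_\tau\ge t)=1/e$, (C) follows.

**Proof of (U).** Take $\kappa=\varepsilon$ small and $u=\frac32(1+\varepsilon)\ell$. Couple a $(\tau,\rho)$-flat law below a $(\tau,u)$-flat law. Let $W\le W''$ be the two versions of $W$.

As above, $E(W''-u)^2=O(\ell^{-2})$, and hence $E[W|W''-u|]=O(1)$. By (5.13) and Proposition 11, $EW^2\ge(\frac32-25\varepsilon-o(1))\rho\ell$. Using $|u-W|\le W''-W+|W''-u|$,
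$$E[W|u-W|]\le\rho u-EW^2+O(1)\le C\varepsilon\rho\ell+o(\ell),$$
with an absolute constant $C$. Consequently
$$u\,P(W\ge\ell/2)\le\rho+\frac2\ell E[W|u-W|]\le(1+2C\varepsilon)\rho+o(1).$$
By (5.15) and $(S_{1/10})$, $P(\ell^{-2}\le W\le\ell/2)=O(\tau^{-1/3})$. Therefore
$$P(\eta_0(\mathbf e_\tau+r)>0)\le E[W\wedge1]\le\frac{(1+2C\varepsilon)\rho+o(1)}{\frac32\ell}.$$

Given $t$, choose $\tau$ with $t=t_{\tau+N}$. Then $P(\mathbf e_\tau+r\le t)\to1$ and $\ell\sim\log\log t$. By Lemma 4, the same bound holds at time $t$ under $\mathrm{Poi}(\rho)$. Let $\varepsilon\downarrow0$. ∎

## 6. Proof of Theorem 3

Start from a translation-invariant stationary law. By (2.3), $E_\eta2^{-\eta_x(t)}\le C_te^{-\eta p_t(x)/2}$. Since $\eta_x(t)$ is finite, $\eta(0)p_t(x)<\infty$ almost surely.

Put
$$Y_t=\frac{I_{0,t}}{G(t)}\in[0,\|b\|_\infty],\qquad m_t=\frac{\eta(0)p_t(0)}{\sqrt{G(t)}} .$$
Fix $a>0$, and use the martingale (2.3) with $\lambda=-a/\sqrt{G(t)}$. The variables $\eta_0(t)$ are tight, so $(1+\lambda)^{\eta_0(t)}\to1$ in probability. Hence
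$$E\big[e^{-a^2Y_t/2}\,\big|\,\eta(0)\big]-e^{-am_t}\to0\quad\text{in probability}.$$

It follows that $m_t\le a\|b\|_\infty/2+o(1)$ in probability. Since $a$ is arbitrary, $m_t\to0$ in probability. Taking $a=1$ then gives $Y_t\to0$ in probability, and so $EY_t\to0$.

Stationarity and translation invariance give $EY_t=Eb(\eta_0)$. Thus $b(\eta_0)=0$ almost surely, and the particles move as free walks.

By translation invariance, a nonempty configuration almost surely has infinitely many particles. Choose $j$ with $b(j)>0$. Since $\eta(0)p_1(0)<\infty$, such a configuration has positive probability of placing exactly $j$ particles at $0$ at time $1$. This contradicts $b(\eta_0(1))=0$. So the configuration is empty almost surely. ∎
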